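\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The Exact Changepoint Detection Error in Preferential Attachment Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A preferential attachment graph on $n$ vertices is observed once, without arrival times, and its attachment rule may have changed for the last $\Delta$ vertices. Du, Gong and Xu proved that the change is undetectable when $\Delta=o(\sqrt n)$. We determine the optimal testing error for every $\Delta$. For all values of the model parameters, the total variation distance between the two hypotheses is
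\[
(1+o(1))\Big(2\Phi\big(\tfrac12\Delta\sqrt{I/n}\big)-1\Big)
\]
uniformly in $\Delta$, where $I\in(0,\infty)$ is a constant that we compute explicitly for trees. In the critical window $\Delta\asymp\sqrt n$ we prove local asymptotic normality and give an optimal test that runs in polynomial time. We also show that every test based on the degree sequence, including the minimum-degree test, is strictly suboptimal there.
\end{abstract}

\section{Introduction}

This paper asks how well a recent change in the growth of a network can be detected from one picture of the network. Vertices arrive one at a time, and each sends $m$ edges to earlier vertices, chosen with probability proportional to degree plus a shift. Under the null hypothesis the shift is always $\delta$. Under the alternative it is $\delta'$ for the last $\Delta$ of the $n$ vertices. Only the final graph is observed, and the order of arrival is hidden.

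Bet, Bogerd, Castro and van der Hofstad~\cite{BBCH} posed this problem. They showed that counting the vertices of degree $m$ detects the change above the scale $\Delta\asymp\sqrt n$, and conjectured that every test is powerless below it. Kaddouri, Naulet and Gassiat~\cite{KNG} ruled out tests with vanishing errors for $\Delta=o(n^{1/3})$ and $\delta>0$. Du, Gong and Xu~\cite{DGX} then proved the conjecture: the total variation distance tends to zero whenever $\Delta=o(\sqrt n)$. To our knowledge, theirs is the strongest impossibility result to date.

These results locate the transition but do not describe it. For $\Delta\sim c\sqrt n$ they do not give the smallest achievable error, nor do they say whether it stays positive for large $c$, or whether counting low-degree vertices is the best one can do.

We answer these questions for all $m\ge1$ and all distinct $\delta,\delta'>-m$. The smallest sum of the two error probabilities tends to $2\Phi(-c\sqrt I/2)$, where $\Phi$ is the standard normal distribution function and $I$ is a positive constant. So the errors can be made to vanish if and only if $\Delta/\sqrt n\to\infty$. In the undetectable regime of~\cite{DGX}, the total variation distance is asymptotic to $\Delta\sqrt{I/(2\pi n)}$. The optimal statistic weights each vertex by the posterior probability that it arrived last, and no function of the degree sequence matches its power.

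\subsection{Further related work}

Earlier changepoints were studied in~\cite{BJN,BBC}. Local asymptotic normality in the parameter $\delta$, without a changepoint, is due to Gao and van der Vaart~\cite{GV}. In their setting the likelihood ratio is an explicit function of the degrees. In ours it is an average over all feasible arrival orders. These orders are equally likely under the null, a fact familiar from network archaeology~\cite{LMS,CX}.

We take three ideas from~\cite{DGX}: changing the rule for one vertex at a time, encoding the graph by independent choices, and using the subcriticality of the graph induced on a short time interval. Their proof reveals the history up to time $n-o(n)$. That gives information away, so we cannot do it when seeking the exact constant. We work instead with the full posterior, viewed as the uniform measure on an order polytope~\cite{Sta}. Our Lemma~\ref{lem:mono} is a known consequence of Fishburn's inequality and its extensions~\cite{Fis,CP}; closely related statements appear in~\cite{BL,Haq}. Controlling a monotone chain through an observable with a simple evolution is in the spirit of Wilson~\cite{Wil}. We also use the local limit theorem of~\cite{BBCS,GHHR}.

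\subsection{Notation and organization}

The parameters $m,\delta,\delta'$ are fixed, and constants may depend on them. Expectations and norms are taken under the null hypothesis unless stated otherwise. We write $\preceq$ for stochastic domination in the coordinatewise order. A \emph{DAG} is a finite acyclic directed multigraph. If $u\to w$ is an edge, $u$ is a \emph{child} of $w$ and $w$ is a \emph{parent} of $u$. An \emph{ordering} lists the vertices with parents before children. An \emph{up-set} is a vertex set closed under taking children. We identify vertex sets with induced subgraphs. Degrees, distances and components ignore directions.

Section~\ref{sec:main} states the results and Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:proof} proves the two main theorems from Proposition~\ref{prop:key}, which is proved in Section~\ref{sec:key}. Section~\ref{sec:extra} treats degree-based tests and trees, and Section~\ref{sec:disc} lists open problems.

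\section{Problem setup and main results}\label{sec:main}

\begin{definition}[Model and hypotheses]
The graph $G_2$ has vertices $v_1,v_2$ joined by $m$ edges. For $t\ge3$, a vertex $v_t$ arrives and draws $m$ edges in turn. Its $i$th edge goes to $w\in\{v_1,\dots,v_{t-1}\}$ with probability $(\deg w+\delta_t)/S_{t,i}(\delta_t)$, where $\deg w$ is the current degree and
\[
S_{t,i}(\delta)=(t-1)\delta+2m(t-2)+i-1 .
\]
The resulting graph is $G_t$. Vertex names are assigned uniformly at random. We write $\PP_n$ for the law of $G_n$ when $\delta_t\equiv\delta$. We write $\QQ_{n,\tau}$ for its law when $\delta_t=\delta$ for $t\le\tau$ and $\delta_t=\delta'$ for $t>\tau$. Throughout, $\delta\ne\delta'$, both exceed $-m$, and $\Delta=n-\tau$.
\end{definition}

\begin{theorem}\label{thm:main}
The limit $I=\lim_{n\to\infty}n\,\chi^2(\QQ_{n,n-1}\|\PP_n)$ exists and lies in $(0,\infty)$. Moreover,
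\[
\lim_{n\to\infty}\ \max_{2\le\tau<n}\left|\frac{\TV(\PP_n,\QQ_{n,\tau})}{2\Phi\big(\frac12(n-\tau)\sqrt{I/n}\big)-1}-1\right|=0 .
\]
\end{theorem}

The main theorem of~\cite{DGX} follows by taking $n-\tau=o(\sqrt n)$. We next describe the optimal statistic. Call an orientation of $G_n$ \emph{admissible} if it is acyclic, one vertex (the \emph{root}) has out-degree $0$, and all others have out-degree $m$.

\begin{definition}[The statistic]
For a DAG $H$ with $|H|$ vertices, let
\[
\rho_H(u)=|H|\cdot\PP[u\text{ is last in a uniformly random ordering of }H].
\]
Put $r(j)=(\max\{j,m\}+\delta')/(\max\{j,m\}+\delta)$, and let $e(u,w)$ be the number of edges $u\to w$. For an admissibly oriented $H$ define
\[
x_u(H)=\Big(\frac{2m+\delta}{2m+\delta'}\Big)^m\prod_w\prod_{i=1}^{e(u,w)}r(\deg_H w-i)-1,
\qquad W(H)=\sum_u\rho_H(u)\,x_u(H).
\]
Finally, $\widehat W_n=W(H)$, where $H$ is any admissible orientation of $G_n$ chosen as a function of $G_n$.
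\end{definition}

The numbers $|x_u(H)|$ are bounded by a constant, which we denote by $\|x\|$.

\begin{theorem}\label{thm:lan}
Suppose $\Delta/\sqrt n\to c\in[0,\infty)$. Under $\PP_n$, we have $\widehat W_n/\sqrt n\Rightarrow N(0,I)$ and
\[
\log\frac{d\QQ_{n,\tau}}{d\PP_n}=c\,\frac{\widehat W_n}{\sqrt n}-\frac{c^2I}{2}+o_{\PP}(1).
\]
\end{theorem}

By Le Cam's lemmas~\cite[Chapter 6]{vdV}, the two laws are then mutually contiguous, and $\widehat W_n/\sqrt n\Rightarrow N(cI,I)$ under $\QQ_{n,\tau}$. Let $z_\alpha=\Phi^{-1}(1-\alpha)$. The test that rejects when $\widehat W_n>z_\alpha\sqrt{nI}$ has limiting level $\alpha$ and limiting power $\Phi(c\sqrt I-z_\alpha)$. By the Neyman--Pearson lemma this is optimal for every $c$, so the test does not need to know the changepoint.

The statistic can be evaluated efficiently. A vertex of degree $m$ is either childless or a root with a single neighbor. Hence repeatedly deleting such vertices produces an admissible orientation. For $m=1$ and childless $u$, we have $\rho_H(u)=\prod_w n_w/(n_w-1)$, where $w$ runs over the strict ancestors of $u$ and $n_w$ is the size of the subtree at $w$. For general $m$, uniform orderings can be sampled in expected polynomial time~\cite{Hub}, and $n^2$ samples give $\widehat W_n$ up to an error $O_\PP(1)$.

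\begin{theorem}\label{thm:deg}
Suppose $\Delta/\sqrt n\to c\in(0,\infty)$. Let $\psi_n\in[0,1]$ be tests that depend only on the degree sequence of $G_n$, with $\E\psi_n\to\alpha\in(0,1)$. Then
\[
\limsup_{n\to\infty}\E_{\QQ_{n,\tau}}\psi_n<\Phi(c\sqrt I-z_\alpha).
\]
\end{theorem}

For trees the constant is explicit. Let $\sigma=1/(2+\delta)$. Partition $k-1$ items sequentially as follows. When there are $K$ blocks, the next item joins a given block of size $j$ with weight $j-\sigma$, and opens a new block with weight $\sigma K+1-\sigma$. If the final partition has block sizes $n_1,\dots,n_K$, of which $K_1$ equal one, set
\[
X_k=\sum_{i=1}^K\frac{\sigma n_i}{n_i-1-\sigma}+\frac{(2+\delta)K_1}{K+\delta}.
\]

\begin{theorem}\label{thm:tree}
For $m=1$,
\[
I=\Big(\frac{\delta'-\delta}{2+\delta'}\Big)^2\ \sum_{k=3}^\infty\frac{(1-\sigma)\,k\,\Var X_k}{(k-1)^2(k-\sigma)}\ \prod_{i>k}\Big(1+\frac{1-\sigma}{(i-1)(i-\sigma)}\Big).
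\]
The $k$th term of the series is $O(k^{\sigma-2})$.
\end{theorem}

\section{Overview of proof ideas for Theorem~\ref{thm:main}}\label{sec:overview}

\paragraph{Step 1: One changed vertex.} If only the last vertex follows the new rule, the likelihood ratio is essentially $1+W/n$. Let $D_n$ be the change in $W$ caused by adding that vertex.

\paragraph{Step 2: Many changed vertices.} Suppose that the posterior means of $D_n$, with suitable weights, converge to constants. Then one step of the new rule acts on functions of $W/\sqrt n$ as a first-order differential operator. One application gives Stein's equation for the normal law. Iterating $\Delta$ times gives the Gaussian likelihood ratio.

\paragraph{Step 3: The increment is local.} Adding a vertex may change the weight $\rho_H(u)$ of vertices throughout the graph. We must show that the many tiny changes far from the new vertex do not add up. To do so, we give the vertices continuous arrival times and repeatedly resample the times that lie in short windows. This chain is monotone, and each update is local because a short window induces small components.

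\paragraph{Step 4: A bound that ignores the graph.} The unordered set of arrival times evolves like a set of independent particles, whatever the graph. By monotonicity, the error in $W$ after $k$ updates is controlled by the distance of one particle from equilibrium. So a bounded number of local updates computes $D_n$ to any accuracy, and the local law of large numbers supplies the constants needed in Step 2.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:lan}}\label{sec:proof}

\subsection{Orderings}

Let $H_t$ be $G_t$ with each edge directed towards its older endpoint. Every ordering of $H_t$ is a feasible arrival order. Under the null, its probability is a product of the constants $S_{t',i}(\delta)^{-1}$, of factors depending only on edge multiplicities, and of $\prod_u\prod_{j=m}^{\deg u-1}(j+\delta)$. Therefore
\begin{equation}\label{eq:unif}
\text{given $H_t$, the arrival order is a uniformly random ordering of $H_t$.}
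\end{equation}

For a DAG $H$, let $\mu_H$ be the uniform measure on the order polytope
\[
\{s\in[0,1]^H:\ s_u\ge s_w\text{ whenever }u\to w\},
\]
and let $\vol(H)$ be its volume. One samples $\mu_H$ by assigning $|H|$ sorted independent uniforms along a uniform ordering. Thus $\rho_H(u)=\vol(H-u)/\vol(H)$ for childless $u$, and $\rho_H(u)=0$ otherwise. In particular, $\rho_H(u)$ depends only on the component of $u$ and is at most its size. Also $\sum_u\rho_H(u)=|H|$. We set $\rho_H(u)=0$ for $u\notin H$. For childless $v$, let $\mu_H^v$ be $\mu_{H-v}$ extended by $s_v=1$.

We use the Holley--Preston inequality~\cite{Pre}: if probability densities $p,p'$ on a box satisfy $p(s\wedge s')p'(s\vee s')\ge p(s)p'(s')$ for all $s,s'$, then $p\preceq p'$.

\begin{lemma}\label{lem:mono}
Let $H$ be a DAG.
\begin{enumerate}
\item[(a)] If $v$ is childless, then $\mu_H\preceq\mu_H^v$. The numbers $\rho_{H-v}(u)-\rho_H(u)$, $u\ne v$, are nonnegative and sum to $\rho_H(v)-1$.
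\item[(b)] If $U\subset U'$ are up-sets, the numbers $\rho_{U'}(u)-\rho_U(u)$ are nonnegative and sum to $|U'|-|U|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sums follow from $\sum_u\rho_H(u)=|H|$.

For (a), let $f(s)=1-\max_{v\to w}s_w$, with $\max\emptyset=0$. The marginal of $\mu_H$ on $H-v$ is $\mu_{H-v}$ tilted by the decreasing function $f$. Order polytopes are closed under $\wedge$ and $\vee$, so Holley--Preston gives $\mu_H\preceq\mu_H^v$. If $u\neq v$ is childless in $H$, then
\[
\vol(H)=\vol(H-v)\,\mu_{H-v}(f),\qquad \vol(H-u)=\vol(H-v-u)\,\mu^u_{H-v}(f).
\]
The domination just proved gives $\mu^u_{H-v}(f)\le\mu_{H-v}(f)$. Dividing the two identities yields $\rho_H(u)\le\rho_{H-v}(u)$.

For (b), $U$ is obtained from $U'$ by deleting parentless vertices one at a time. For a parentless $v$, the same two identities hold with the increasing function $f(s)=\min_{w\to v}s_w$, where $\min\emptyset=1$. The inequality is therefore reversed.
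\end{proof}

Write $W_t=W(H_t)$. The next lemma shows that the choice of orientation does not matter.

\begin{lemma}\label{lem:root}
$\|W_n-\widehat W_n\|_2=O(\log n)$.
\end{lemma}

\begin{proof}
Let $H=H_n$ have root $o$, and let $H'$ be an admissible orientation with root $o'$. Let $A$ consist of $o'$ and its ancestors in $H$. Then $A$ spans $m(|A|-1)$ edges. This is also the total out-degree of $A$ in $H'$, so $A$ is closed under taking parents in $H'$ too. Outside $A$, the edges on which $H$ and $H'$ differ form a subgraph of $H$ with equal in- and out-degrees. By acyclicity there are no such edges.

Suppose $|A|\ge2$. The last vertex of $A$ in an ordering of $H'$ is not $o'$, and has degree $m$ within $A$. Every vertex of $A\setminus\{o,o'\}$ has $m$ outgoing edges and an incoming edge within $A$ in $H$, so this last vertex is $o$. Hence the only neighbor of $o$ in $A$ is the second vertex of $A$. Deleting $o$ and repeating shows that $A$ is a path of $m$-fold edges from $o'$ to $o$.

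For $u\notin A$ we have $x_u(H)=x_u(H')$. Applying Lemma~\ref{lem:mono}(b) to the common up-set $H-A$ gives $|W(H)-W(H')|\le2\|x\|\,|A|$.

Let $h(u)$ be the depth of $u$ in the tree formed by the first edge of each vertex. Then $|A|\le1+\max_uh(u)$. Put $M=\sum_u(\deg u+\delta)2^{h(u)}$. The target $w$ of a draw at time $t$ satisfies $\E[2^{h(w)}\mid\text{past}]=M/S_{t,i}(\delta)$. So each arrival multiplies $\E M$ by $1+O(1/t)$, and $\E M=O(n^C)$ at time $n$. Thus $\PP[\max_u h(u)\ge j]=O(n^C2^{-j})$, and the lemma follows.
\end{proof}

\subsection{The one-step likelihood ratio}

Let $\ell_t$ be the likelihood ratio of the $m$ draws at time $t$, with shift $\delta'$ against shift $\delta$. By definition $\ell_t=1+x_{v_t}(H_t)+O(1/t)$. Together with~\eqref{eq:unif}, this gives
\begin{equation}\label{eq:score}
\E[\ell_t\mid H_{t-1}]=1,\qquad \E[\ell_t\mid H_t]=1+W_t/t+O(1/t).
\end{equation}
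For a function $f$ of $H_{t-1}$, define $\mathcal K_tf=\E[\ell_tf\mid H_t]$. This operator is positive, preserves expectations, and is a contraction in $L^1$. Since $(H_t)$ is a Markov chain under both hypotheses, the likelihood ratios of $H_n$ and $G_n$ are
\[
L=\mathcal K_n\cdots\mathcal K_{\tau+1}1
\qquad\text{and}\qquad
\widehat L=\frac{d\QQ_{n,\tau}}{d\PP_n}=\E[L\mid G_n].
\]

Call $g(H,v)$ \emph{local} if it is a bounded function of the isomorphism type of a ball of fixed radius around $v$ in $H$. For example, $x_v(H)$ is local. The core of the paper is the following statement about the increment $D_n=W_n-W_{n-1}$.

\begin{proposition}\label{prop:key}
The sequences $\E D_n^2$ and $\E\rho_{H_n}(v_n)$ are bounded. For every local $g$, the variables $\E[g(H_n,v_n)D_n\mid H_n]$ converge in $L^1$ to a constant.
\end{proposition}

We also need a version of the minimum-degree calculation of~\cite{BBCH} that is uniform in $\tau$. Let $N_t$ be the number of vertices of degree $m$ in $G_t$.

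\begin{lemma}\label{lem:min}
Under either hypothesis, $\Var N_n\le m^2n$. There is $c_0>0$ such that $|\E_{\QQ_{n,\tau}}N_n-\E N_n|\ge c_0\Delta$ for all large $n$ and all $\tau$.
\end{lemma}

\begin{proof}
We have $N_t=1+a_t(\delta_t)N_{t-1}+\zeta_t$, where the $\zeta_t$ are martingale differences bounded by $m$ and
\[
a_t(\delta)=\prod_{i=1}^m\Big(1-\frac{m+\delta}{S_{t,i}(\delta)}\Big)\in[0,1].
\]
This gives the variance bound. The function $a_t$ is nonincreasing in $\delta$, and $t(1-a_t(\delta))$ tends to $m(m+\delta)/(2m+\delta)$, which is strictly increasing in $\delta$. In particular $\E N_t/t$ has a positive limit. The difference of the two means equals
\[
\sum_{t=\tau+1}^n\big(a_t(\delta')-a_t(\delta)\big)\,\E N_{t-1}\prod_{t'=t+1}^na_{t'}(\delta').
\]
All terms have the same sign, and those with $t>n/2$ are bounded away from zero.
\end{proof}

\begin{lemma}\label{lem:I}
There is $I\in(0,\infty)$ such that $\E W_t^2/t\to I$ and, in $L^1$,
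\[
\E[D_t\mid H_t]\to0,\qquad \E[\ell_tD_t\mid H_t]\to I .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:key}, both conditional expectations converge to constants. By~\eqref{eq:score}, $\E W_t=O(1)$. Since $\E D_t=\E W_t-\E W_{t-1}$, the first constant is zero. Call the second one $I$. Using both parts of~\eqref{eq:score},
\[
\E[(\ell_t-1)D_t]=\E[(\ell_t-1)W_t]=\frac{\E W_t^2}{t}+O\Big(\frac{\E|W_t|}{t}\Big).
\]
The left side tends to $I$, and $|W_t|\le\|x\|t$. So $\E W_t^2=O(t)$, and then $\E W_t^2/t\to I$. Finally, Lemma~\ref{lem:min} with $\Delta=1$ and Cauchy--Schwarz give
\[
c_0\le\big|\operatorname{Cov}(\E[\ell_n\mid H_n],N_n)\big|\le m\sqrt I+o(1).
\]
Hence $I>0$.
\end{proof}

\subsection{Iterating the one-step ratio}

\begin{proof}[Proof of Theorem~\ref{thm:lan}]
For $\tau\le t\le n$ put $Z_t=W_t/\sqrt n$. If $\varphi,\varphi',\varphi''$ are bounded, then
\begin{equation}\label{eq:taylor}
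\varphi(Z_{t-1})=\varphi(Z_t)-\varphi'(Z_t)D_t/\sqrt n+O(D_t^2/n).
\end{equation}
Multiply by $\ell_t$ and condition on $H_t$. By~\eqref{eq:score}, Proposition~\ref{prop:key} and Lemma~\ref{lem:I},
\begin{equation}\label{eq:step}
\mathcal K_t\,\varphi(Z_{t-1})=\varphi(Z_t)+\frac{Z_t\varphi(Z_t)-I\varphi'(Z_t)}{\sqrt n}+o(n^{-1/2})\quad\text{in }L^1 .
\end{equation}
The error is uniform over $\tau<t\le n$ and over $\varphi$ with given bounds.

Take expectations in~\eqref{eq:step} at $t=n$. The left side has mean $\E\varphi(Z_{n-1})$, which is $\E\varphi(Z_n)+o(n^{-1/2})$ by~\eqref{eq:taylor} and Lemma~\ref{lem:I}. Therefore $\E[Z_n\varphi(Z_n)-I\varphi'(Z_n)]\to0$. Since $\E Z_n^2$ is bounded, this identity passes to any subsequential weak limit. With $\varphi(z)=e^{i\lambda z}$ it says that the limiting characteristic function solves $f'(\lambda)=-I\lambda f(\lambda)$. So $Z_n\Rightarrow N(0,I)$. By Lemma~\ref{lem:root}, the same holds for $\widehat Z_n=\widehat W_n/\sqrt n$.

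Now fix $M$, and a smooth compactly supported $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-M,M]$. The function
\[
\varphi(a,z)=\chi(z-aI)\,e^{az-a^2I/2}
\]
solves $\partial_a\varphi=z\varphi-I\partial_z\varphi$, and its derivatives are bounded for $a\in[0,c+1]$. Put $f_t=\varphi((t-\tau)/\sqrt n,Z_t)$. Then~\eqref{eq:step} gives $\|\mathcal K_tf_{t-1}-f_t\|_1=o(n^{-1/2})$. There are $O(\sqrt n)$ steps and each $\mathcal K_t$ is a contraction, so
\[
\|L-f_n\|_1\le\|1-\chi(Z_\tau)\|_1+o(1)\le I/M^2+o(1).
\]
By Lemma~\ref{lem:root} we may replace $f_n$ by $\varphi(c,\widehat Z_n)$, which is a function of $G_n$. Conditioning on $G_n$ gives $\|\widehat L-\varphi(c,\widehat Z_n)\|_1\le I/M^2+o(1)$. As $M$ is arbitrary and $\widehat Z_n$ is tight, $\widehat L-e^{c\widehat Z_n-c^2I/2}\to0$ in probability. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Delta=1$, equation~\eqref{eq:score} and Lemma~\ref{lem:root} give $\|\widehat L-1-\widehat W_n/n\|_2=O(n^{-1}\log n)$. Hence $n\chi^2(\QQ_{n,n-1}\|\PP_n)\to I$. For the second claim, passing to subsequences, we may assume $\Delta/\sqrt n\to c\in[0,\infty]$.

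If $c=\infty$, Lemma~\ref{lem:min} and Chebyshev's inequality give $\TV\to1$.

If $0<c<\infty$, let $Z\sim N(0,I)$. By Theorem~\ref{thm:lan},
\[
\TV=\E(1-\widehat L)_+\to\E\big(1-e^{cZ-c^2I/2}\big)_+=2\Phi(c\sqrt I/2)-1 .
\]

If $c=0$, put $f_t=1+(t-\tau)W_t/n$. Writing $W_{t-1}=W_t-D_t$, we have
\[
\mathcal K_tf_{t-1}=\E[\ell_t\mid H_t]+\frac{t-1-\tau}{n}\Big(W_t\,\E[\ell_t\mid H_t]-\E[\ell_tD_t\mid H_t]\Big).
\]
By~\eqref{eq:score} and Lemma~\ref{lem:I}, $\|\mathcal K_tf_{t-1}-f_t\|_1=O(\Delta/n)$. Summing over $t$, applying Lemma~\ref{lem:root} and conditioning on $G_n$ gives
\[
\|\widehat L-1-\Delta\widehat W_n/n\|_1=O\big((\Delta^2+\Delta\log n)/n\big)=o(\Delta/\sqrt n).
\]
Since $\E|\widehat Z_n|\to\sqrt{2I/\pi}$, we get $\TV\sim\Delta\sqrt{I/(2\pi n)}$. The denominator in the theorem has the same asymptotics.
\end{proof}

\section{Locality of the increment}\label{sec:key}

This section proves Proposition~\ref{prop:key}.

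\subsection{Levels and clusters}

Put $\eps=1/(100m)$ and $q=1-\eps$, and fix an integer $J\ge1$. Assign \emph{level} $-j$ to the interval $(q^{j+1},q^j]$ for $0\le j\le J$, and level $-J-1$ to $[0,q^{J+1}]$. We also use an auxiliary level $1$ for the interval $(1,2]$. A \emph{labelling} $b$ of a DAG gives each vertex a level, with $b_u\ge b_w$ whenever $u\to w$. Let $U(b)$ be the set of vertices at level $0$, and let $\nu_H$ be the law of the levels under $\mu_H$. For $1\le j\le J$, the \emph{$j$-clusters} of $b$ are the components of the subgraph induced on levels $-j$ and $-j+1$.

The volume of the set of points with given levels factorizes over the levels. Deleting a childless vertex $v$ of level $0$ multiplies the top factor by $\rho_{U(b)}(v)/\eps$. So, for childless $v$,
\begin{equation}\label{eq:palm0}
\rho_H(v)\,\mu_H^v[\text{levels}=b]=\eps^{-1}\rho_{U(b)}(v)\,\nu_H(b).
\end{equation}
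Summing over $b$ gives, for every vertex $v$,
\begin{equation}\label{eq:rho}
\rho_H(v)=\eps^{-1}\,\E_{b\sim\nu_H}\,\rho_{U(b)}(v).
\end{equation}

We use three random labellings of $H_n$, built from uniforms independent of the graph.
\begin{itemize}
\item In $b^*$, vertex $v_i$ has the level of the $i$th smallest of $n$ uniforms.
\item In $b^0$, vertex $v_i$ has the level of the $i$th smallest of $n-1$ uniforms for $i<n$, and $v_n$ has level $0$.
\item The labelling $\bar b^0$ equals $b^0$, except that $v_n$ has level $1$.
\end{itemize}
By~\eqref{eq:unif}, $b^*$ has law $\nu_{H_n}$ given $H_n$. Given $(H_n,v_n)$, the labelling $b^0$ is the level vector of a sample from $\mu_{H_n}^{v_n}$. Thus~\eqref{eq:palm0} gives, for any function $\Psi$,
\begin{equation}\label{eq:palm}
\E[\Psi(H_n,b^0,v_n)\mid H_n]=\E\Big[\frac1{\eps n}\sum_v\rho_{U(b^*)}(v)\,\Psi(H_n,b^*,v)\Bigm|H_n\Big].
\end{equation}

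\begin{lemma}\label{lem:cluster}
For each of these labellings and each $j$, every moment of the size of the $j$-cluster of $v_i$ is bounded uniformly in $n$ and $i$. (The size is zero if $v_i$ is in no $j$-cluster.)
\end{lemma}

\begin{proof}
Let $M=\lfloor q^{j+2}n\rfloor$ and $N=\lceil q^{j-2}n\rceil-M$, so that $N/M\le1/(20m)$ for large $n$. Except with exponentially small probability, all vertices at levels $-j$ and $-j+1$ have indices in $(M,M+N]$. It therefore suffices to bound the components of the graph induced on these indices.

The weight of a vertex is $m+\delta$ plus the number of draws that have hit it. So the graph can be generated from independent \emph{pointers}. Draw $(t,i)$ points to each earlier vertex with probability $(m+\delta)/S_{t,i}(\delta)$, and then takes that vertex as its target. It points to each earlier draw with probability $1/S_{t,i}(\delta)$, and then copies that draw's target.

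Join indices $t'<t$ if some draw of $v_t$ points to $v_{t'}$ or to a draw of $v_{t'}$. For $t>M$ and large $n$, a given draw of $v_t$ does this with probability at most $(2m+\delta)/S_{t,i}(\delta)\le2/M$. If $v_t\to v_{t'}$ is an edge, following pointers joins $t$ to $t'$ through indices in $[t',t]$. So it suffices to bound components of the pointer graph on $(M,M+N]$.

Distinct edges of the pointer graph use distinct draws. By Cayley's formula, a given index lies in a component of size at least $k$ with probability at most
\[
\binom N{k-1}k^{k-2}\Big(\frac{2m}M\Big)^{k-1}\le e\Big(\frac{2emN}M\Big)^{k-1}\le e\,2^{-(k-1)}.\qedhere
\]
\end{proof}

Note that $\rho_{U(b)}(v)$ is at most the size of the $1$-cluster of $v$. By~\eqref{eq:unif}, \eqref{eq:rho} and Jensen's inequality, $\E\rho_{H_n}(v_n)=n^{-1}\E\sum_u\rho_{H_n}(u)^2$ is therefore bounded. This is one of the claims of Proposition~\ref{prop:key}.

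We next use the main theorem of Garavaglia, Hazra, van der Hofstad and Ray~\cite{GHHR}, for their model (D) with constant out-degree. It states that for $m\ge1$ and $\delta>-m$, the graph $G_n$ with $v_i$ marked by $i/n$ converges locally in probability to the P\'olya point tree marked by ages. That is, the average over all vertices of any bounded continuous function of the marked rooted graph converges in probability to its mean on that tree. The tree is locally finite, its ages have no atoms, and adjacent ages differ almost surely. In it, each vertex has $m$ older neighbors. The younger neighbors found on exploring a vertex form a mixed Poisson process with positive finite mass.

The sorted uniforms differ from $i/n$ by $o_\PP(1)$ uniformly in $i$. Hence the vertex average of any bounded function of a fixed-radius ball in $(H_n,b^*)$ converges in $L^1$ to a constant. Write $B(R)$ for the ball of radius $R$ around $v_n$.

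\begin{lemma}\label{lem:lln}
Fix $R$.
\begin{enumerate}
\item[(a)] If $\Psi$ is a bounded function of the labelled ball of radius $R$, then $\E[\Psi(H_n,b^0,v_n)\mid H_n]$ converges in $L^1$ to a constant.
\item[(b)] The size of $B(R)$ is tight. So is the largest size of a cluster of $\bar b^0$ that meets $B(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), discard from the sum in~\eqref{eq:palm} the vertices whose $1$-cluster has size greater than $M$. By Lemma~\ref{lem:cluster} this costs $O(1/M)$ in $L^1$. What remains is the vertex average of a bounded function of a fixed-radius ball. Let $n\to\infty$ and then $M\to\infty$.

For (b), first consider a uniform vertex and the labelling $b^*$. Balls are tight by local convergence. Any given vertex lies within distance $R$ of at most $M$ vertices whose $2R$-ball has size at most $M$. By Lemma~\ref{lem:cluster}, the expected fraction of vertices in large clusters is small, so the second claim holds for a uniform vertex. By~\eqref{eq:palm}, the law of $(H_n,b^0,v_n)$ has a density bounded in $L^2$ with respect to this one, so both claims transfer. Finally, clusters of $\bar b^0$ are contained in clusters of $b^0$.
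\end{proof}

\subsection{A monotone resampling chain}

The \emph{$j$-update} of a labelling treats its $j$-clusters independently. For each cluster $C$, sample a point from $\mu_C$, rescale it to $(q^{j+1},q^{j-1}]$, and record the new levels. This update has three properties.

\begin{enumerate}
\item[(P1)] It preserves $\nu_H$, since it samples from a conditional law of $\nu_H$. If a childless vertex $v$ has level $1$, it acts on the other vertices as the $j$-update of $H-v$.
\item[(P2)] It is stochastically monotone. Indeed, merge the intervals of levels $-j$ and $-j+1$. The output is the level vector of a uniform order-preserving point whose coordinates lie in the intervals prescribed by the input. If $b\le b'$, and $s,s'$ are such points for $b,b'$, then so are $s\wedge s',s\vee s'$. Holley--Preston applies.
\item[(P3)] The numbers of vertices at the various levels evolve as for independent particles. A particle at level $-j$ or $-j+1$ moves to one of these two levels with probability proportional to its length, and other particles stay. This holds because the unordered coordinates of a sample from $\mu_C$ are independent uniforms.
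\end{enumerate}

Apply the updates $1,2,\dots,J,1,2,\dots$ cyclically. Let $p_k$ be the probability that a particle started at level $0$ is at level $0$ after $k$ updates. One full cycle is an irreducible aperiodic chain on $\{-J,\dots,0\}$, with stationary law proportional to length. Thus $p_k\to\eps/(1-q^{J+1})$, and
\begin{equation}\label{eq:pk}
\text{for every $\eta>0$ there are $J$ and $k$ with }|p_k-\eps|\le\eta\eps .
\end{equation}

Write $H=H_n$ and $v=v_n$. Run the chain from $b^0$ and from $\bar b^0$, and call the results $b^i$ and $\bar b^i$. By (P1), the law of $(H,v,\bar b^i)$ does not depend on $i$. For weights $y=(y_u)$, put $F_y(U)=\eps^{-1}\sum_uy_u\rho_U(u)$, and define
\[
Y=F_{x(H)}\big(U(b^k)\big)-F_{x(H-v)}\big(U(\bar b^k)\big).
\]

\begin{lemma}\label{lem:approx}
For every $n$, $\big|D_n-\E[Y\mid H,v]\big|\le\|x\|\,|p_k-\eps|/\eps$.
\end{lemma}

\begin{proof}
Condition on $(H,v)$. By (P1) and~\eqref{eq:rho}, the second term of $Y$ has mean $W(H-v)$.

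By Lemma~\ref{lem:mono}(a), the law of $b^0$ dominates $\nu_H$. By (P1) and (P2), so does the law of $b^k$. Couple $b\sim\nu_H$ with $b^k$ so that $U(b)\subset U(b^k)$. Then~\eqref{eq:rho} and Lemma~\ref{lem:mono}(b) give
\[
\big|\E F_{x(H)}(U(b^k))-W(H)\big|\le\frac{\|x\|}\eps\big(\E|U(b^k)|-\eps n\big).
\]
The levels in $b^0$ are those of $n-1$ independent uniforms and one particle at level $0$. So (P3) gives $\E|U(b^k)|=\eps(n-1)+p_k$.
\end{proof}

\subsection{Coupling the two chains}

Fix $J$ and $k$. We couple the chains so that $b^i\le\bar b^i$ for all $i$. In the update from step $i$ to step $i+1$, a set that is a cluster of both labellings receives the same new levels in both. Let $\Gamma_i$ be the union of all remaining clusters of either labelling. On $\Gamma_i$ we independently use a monotone coupling, which exists by (P2) and Strassen's theorem. The two marginals on $\Gamma_i$ depend only on the doubly labelled DAG induced on $\Gamma_i$. We fix one coupling for each isomorphism type, averaged over automorphisms.

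\begin{lemma}\label{lem:local}
For each $\eta>0$ there are a radius $R$ and an event $\mathcal G$ with $\PP[\mathcal G]\ge1-\eta$ for large $n$, such that the law of $Y\one_{\mathcal G}$ given $(H,v,b^0)$ is a fixed function of the labelled ball $B(R)$. Moreover, the sizes $|\Gamma_i|$ are tight.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lln}(b) and the stationarity of $\bar b^i$, we can successively choose radii $3=R_0<R_1<\dots<R_{2k+1}$ so that the following event $\mathcal G$ has probability at least $1-\eta$. For all $0\le i\le k$ and $0\le l\le2k-i$, every cluster of $\bar b^i$ that meets $B(R_l+1)$ lies in $B(R_{l+1}-1)$.

Let $E_i$ be the set where $b^i$ and $\bar b^i$ differ, so $E_0=\{v\}$. A cluster of $\bar b^i$ that neither meets nor neighbors $E_i$ is also a cluster of $b^i$. Hence $\Gamma_i$ lies in the union of $E_i$ and the clusters of $\bar b^i$ that meet or neighbor $E_i$. Also $E_{i+1}\subset E_i\cup\Gamma_i$. On $\mathcal G$, induction gives $E_i\subset B(R_i)$ and $\Gamma_i\subset B(R_{i+1}-1)$. With Lemma~\ref{lem:lln}(b), this proves the tightness claim.

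The contribution of a vertex $u$ to $Y$ vanishes unless $u\in B(2)$, or its components in $U(b^k)$ and $U(\bar b^k)$ differ. On $\mathcal G$, all these vertices and their components lie in $B(R_{k+1}-1)$.

Finally, given $\bar b^i$ on $B(R_{2k+1-i})$, we can check the conditions of $\mathcal G$ with index $i$. If they hold and $i<k$, we can generate $\bar b^{i+1}$ on $B(R_{2k-i})$, together with the coupled update on $\Gamma_i$. So $Y\one_{\mathcal G}$ can be generated from the labelled ball of radius $R=R_{2k+1}+1$.
\end{proof}

\begin{lemma}\label{lem:ui}
The variables $Y$ are uniformly integrable as $n$ varies. For $k=0$ they are bounded in $L^2$.
\end{lemma}

\begin{proof}
Let $d_i=\sum_u(\bar b^i_u-b^i_u)$, so $d_0=1$. Write $\bar U=U(\bar b^k)$. Pass from $U(b^k)$ to $\bar U\cup\{v\}$ by Lemma~\ref{lem:mono}(b), then to $\bar U$ by Lemma~\ref{lem:mono}(a), and then change the weights. Adding $v$ changes $x_u$ only if $u$ shares a parent $w$ with $v$, and each such $w$ changes it by $O(1/\deg w)$. Therefore
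\[
|Y|\le C\big(d_k+\rho_{\bar U\cup\{v\}}(v)+T\big),\qquad
T=\sum_{w:\,v\to w}\frac1{\deg w}\sum_{u:\,u\to w}\rho_{\bar U}(u),
\]
with degrees taken in $H_{n-1}$.

By stationarity, we may take $k=0$ when bounding the last two terms. The first of them is bounded in $L^2$ by Lemma~\ref{lem:cluster}. Given $H_{n-1}$ and its labels, $w$ is a parent of $v$ with probability at most $C\deg w/n$. By Cauchy--Schwarz and Lemma~\ref{lem:cluster},
\[
\E T^2\le m\,\E\sum_{w:\,v\to w}\frac1{\deg w}\sum_{u:\,u\to w}\rho_{\bar U}(u)^2\le\frac Cn\,\E\sum_u\rho_{\bar U}(u)^2=O(1).
\]

It remains to treat $d_k$. Let $\pi(l)$ be the mean new level of a particle at level $l$ in the current update. For $l<l'$ we have $\pi(l')-\pi(l)\le l'-l+1\le2(l'-l)$. So (P3) shows that the conditional mean of $d_{i+1}$, given the first $i$ steps, is at most $2d_i$. Also $d_{i+1}\le d_i+2|\Gamma_i|$, and this bound is determined by the first $i$ steps. Hence
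\[
\E\big[d_{i+1};\,d_{i+1}>M\big]\le2\,\E\big[d_i;\,d_i+2|\Gamma_i|>M\big].
\]
Since $|\Gamma_i|$ is tight, induction shows that each $d_i$ is uniformly integrable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Lemmas~\ref{lem:approx} and~\ref{lem:ui} with $k=0$ show that $\E D_n^2$ is bounded. We bounded $\E\rho_{H_n}(v_n)$ after Lemma~\ref{lem:cluster}.

Now fix $\eta>0$ and choose $J,k$ as in~\eqref{eq:pk}. By Lemmas~\ref{lem:local} and~\ref{lem:ui}, we can choose $\mathcal G$ and $M$ so that $Y'=Y\one_{\mathcal G}\one\{|Y|\le M\}$ satisfies $\E|Y-Y'|\le\eta$ for large $n$. The function $\Psi=g(H,v)\,\E[Y'\mid H,v,b^0]$ is bounded and depends only on a labelled ball of fixed radius. By Lemma~\ref{lem:approx},
\[
\big\|\E[g(H,v)D_n\mid H]-\E[\Psi\mid H]\big\|_1\le(\|x\|+1)\,\eta\,\sup|g| .
\]
By Lemma~\ref{lem:lln}(a), $\E[\Psi\mid H]$ converges in $L^1$ to a constant. These constants are Cauchy as $\eta\to0$, and the proposition follows.
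\end{proof}

\section{Degree-based tests and the constant for trees}\label{sec:extra}

\subsection{Proof of Theorem~\ref{thm:deg}}

We construct a perturbation of the last step that is invisible in the degree sequence but correlated with $W$.

Fix a large integer $h$. Call a childless vertex $a$ \emph{special} if there is a path $a\to a_1\to\dots\to a_h$ with two properties. First, $a_1$ has exactly two incoming edges, one from $a$ and one from another childless vertex $a'$. Second, each of $a_2,\dots,a_h$ has exactly one incoming edge. These $h+2$ vertices form an up-set, so $\rho_H(a)\ge h/2$ by Lemma~\ref{lem:mono}(b).

Let $\lambda(H)$ be the fraction of childless vertices that are special. The pattern has positive probability in the P\'olya point tree, so $\lambda(H_n)$ converges in probability to some $\lambda>0$.

Let $\mathcal E$ be the event that $v_n$ attaches to $m$ distinct childless vertices of $H_{n-1}$. The probability $\PP[\mathcal E\mid H_{n-1}]$ converges in probability to a constant $p>0$ that does not depend on $h$. Let $\xi$ be the number of parents of $v_n$ that are special in $H_{n-1}$, and put
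\[
y=\one_{\mathcal E}\big(\xi-m\lambda(H_{n-1})\big).
\]
Given $H_{n-1}$ and $\mathcal E$, the parents form a uniform $m$-set of childless vertices, and the multiset of degrees of $G_n$ is determined. Since vertex names are uniformly random, it follows that
\begin{equation}\label{eq:orth}
\E[y\mid H_{n-1}]=0,\qquad \E[y\psi_n]=0 .
\end{equation}

\paragraph{The perturbation is correlated with the increment.} Replacing $\lambda(H_{n-1})$ by $\lambda$ makes $y$ local. So by Proposition~\ref{prop:key}, $\E[yD_n\mid H_n]$ converges in $L^1$ to a constant $\gamma$. We show that $\gamma\ne0$ for large $h$.

Assume $\delta'>\delta$. The other case is the same with signs reversed. Then $r$ is strictly decreasing on $[m,\infty)$. So the largest value of $x_u$ at a non-root vertex is
\[
x^*=\Big(\frac{2m+\delta}{2m+\delta'}\,r(m)\Big)^m-1 .
\]
A special vertex $a$ has a factor $r(m+1)$ in $x_a$, so $x^*-x_a\ge c_1$ for some $c_1>0$ independent of $h$. On $\mathcal E$ we have $x_{v_n}=x^*$, and no other weight changes. Lemma~\ref{lem:mono}(a) then gives, on $\mathcal E$,
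\[
D_n-x^*=\sum_{u\ne v_n}\big(\rho_{H_{n-1}}(u)-\rho_{H_n}(u)\big)(x^*-x_u)\ge\frac{c_1h}2\,\xi ,
\]
because $\rho_{H_n}$ vanishes at the parents of $v_n$. Since $\E y=0$ and $\E[\one_{\mathcal E}\xi^2]\ge\E[\one_{\mathcal E}\xi]\to mp\lambda$,
\[
\gamma=\lim_n\E[y(D_n-x^*)]\ge m\lambda\Big(\frac{c_1hp}2-\sup_n\|D_n-x^*\|_2\Big).
\]
This is positive for large $h$. Fix such an $h$.

\paragraph{Its posterior mean is small.} For childless $u$, let $y_u(H)$ be the value that $y$ takes when $u$ is the last vertex of $H$. Put $W'(H)=\sum_u\rho_H(u)y_u(H)$, so that $\E[y\mid H_n]=W'(H_n)/n$. By Lemma~\ref{lem:mono}(a),
\[
|W'(H_n)-W'(H_{n-1})|\le C\rho_{H_n}(v_n)+\sum_u\rho_{H_{n-1}}(u)\,|y_u(H_n)-y_u(H_{n-1})| ,
\]
where $u$ runs over the vertices childless in both graphs. The first term has bounded mean by Proposition~\ref{prop:key}. For the sum, note that $y_u$ can change in two ways.
\begin{itemize}
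\item The fraction $\lambda(H-u)$ can change. Adding a vertex alters the status of boundedly many vertices, so this change is $O(1/N_{n-1})$. We have $\E[n/N_{n-1}]=O(1)$ by Chebyshev's inequality, as $\E N_n\asymp n$ and $\Var N_n=O(n)$.
\item The status of a parent of $u$ can change. This requires $v_n$ to attach to a vertex joined to $u$ by a path of length at most $h+1$, all of whose vertices have degree at most $3m+2$. Given $H_{n-1}$, this has probability $O(1/n)$.
\end{itemize}
As $\sum_u\rho_{H_{n-1}}(u)=n-1$, the sum has bounded mean. Put $Z_n'=W'(H_n)/\sqrt n$. By~\eqref{eq:orth},
\[
\E(Z_n')^2=\E[yW'(H_n)]=\E\big[y\big(W'(H_n)-W'(H_{n-1})\big)\big]=O(1).
\]

\paragraph{Conclusion.} Let $Z\sim N(0,I)$, and let $\varphi$ be smooth and bounded with bounded derivatives. By~\eqref{eq:orth} and~\eqref{eq:taylor},
\[
\E\big[Z_n'(\varphi(Z_n)-\psi_n)\big]=\sqrt n\,\E\big[y(\varphi(Z_n)-\varphi(Z_{n-1}))\big]\to\gamma\,\E\varphi'(Z).
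\]
Suppose that $\psi_n$ attains the optimal power along a subsequence. Put $z=z_\alpha\sqrt I$ and $\psi_n^*=\one\{\widehat Z_n>z\}$. Then $\E[(\psi_n^*-\psi_n)(\widehat L-e^{cz-c^2I/2})]\to0$. By Theorem~\ref{thm:lan}, $\widehat L$ is uniformly integrable and is approximated in probability by a strictly increasing function of $\widehat Z_n$. This forces $\psi_n^*-\psi_n\to0$ in probability. Cauchy--Schwarz and Lemma~\ref{lem:root} now give
\[
|\gamma\,\E\varphi'(Z)|\le C\,\|\varphi(Z)-\one\{Z>z\}\|_2 .
\]
Let $\varphi$ run through increasing smooth approximations of the indicator. The right side tends to zero. The left side tends to $|\gamma|$ times the density of $Z$ at $z$, which is positive. This contradiction proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:tree}}

Let $\theta=(\delta'-\delta)/(2+\delta')$. A childless vertex whose parent has degree $j+2$ has weight $\theta\,\omega(j)$, where $\omega(j)=(1-j)/(j+1+\delta)$.

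Let $T_n$ be the tree grown from a single root, in which a vertex with $j$ children attracts the next vertex with weight $j+1+\delta$. Define
\[
R(T)=\sum_{u\text{ childless}}\rho_T(u)\,\omega(\text{number of siblings of }u),
\]
with $R(T_1)=0$. Let $\omega_n$ be the value of $\omega$ at the last arrival. Then $R(T_n)=n\,\E[\omega_n\mid T_n]$. Summing $1-j$ over the vertices of $T_{n-1}$ gives $1$, so
\[
\E[\omega_n\mid T_{n-1}]=\frac{\sigma}{n-1-\sigma},\qquad \E R(T_n)=\frac{\sigma n}{n-1-\sigma}\qquad(n\ge2).
\]

Deleting the edge $v_1v_2$ splits $H_n$ into two trees. Given their sizes $j$ and $n-j$, they are independent copies of $T_j$ and $T_{n-j}$. By Lemma~\ref{lem:mono}(b), applied to the deletion of $v_1$, $W_n$ differs by $O(1)$ from $\theta$ times the sum of their $R$-values. So, with $V_n=\Var R(T_n)$, Lemma~\ref{lem:I} reduces the theorem to showing that $V_n/n$ tends to the stated series.

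The subtrees of the root's children form the random partition of $n-1$ items in the theorem. Given their sizes $n_1,\dots,n_K$, they are independent copies $T^{(i)}$ of $T_{n_i}$. The last vertex lies in $T^{(i)}$ with probability $n_i/(n-1)$, so
\[
\frac{n-1}nR(T_n)=\sum_iR(T^{(i)})+K_1\,\omega(K-1).
\]
The conditional mean of the right side given the sizes is $X_n$. Let $a_{n,j}$ be the expected number of blocks of size $j$. Then
\begin{equation}\label{eq:rec}
\Big(\frac{n-1}n\Big)^2V_n=\sum_{j<n}a_{n,j}V_j+\Var X_n .
\end{equation}
Write $(a)_j$ for the rising factorial. By exchangeability, each $j$-set is a block with the same probability as the first $j$ items. Multiplying the sequential probabilities gives
\[
a_{n,j}=\binom{n-1}j\frac{(1-\sigma)_{j-1}\,(n-1-j)!}{(2-\sigma)_{n-2}}
=\frac{(n-1)!}{(2-\sigma)_{n-2}}\cdot\frac{(1-\sigma)_{j-1}}{j!}.
\]
In particular $\E K=O(n^\sigma)$.

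We next bound $\Var X_n$. One more item changes $X_{n-1}$ by $O(j^{-2})$ if it joins a block of size $j$, and by $O(1)$ if it opens a block. Hence $\E|X_n-X_{n-1}|=O(\E K/n)$. Since $X_n/(n-1)$ is the conditional mean of $\omega_n$ given the sizes,
\[
\E X_n^2=(n-1)\,\E[\omega_n(X_n-X_{n-1})]+(n-1)\,\E[\omega_nX_{n-1}]=O(n^\sigma)+O(1).
\]

Finally, put $w_n=n^{-1}\sum_{j\le n}a_{n+1,j}V_j$, so $w_2=0$. We have $a_{n+1,j}=\frac n{n-\sigma}a_{n,j}$ for $j<n$, and $a_{n+1,n}=\frac{1-\sigma}{n-\sigma}$. So~\eqref{eq:rec} becomes
\[
w_n=\Big(1+\frac{1-\sigma}{(n-1)(n-\sigma)}\Big)w_{n-1}+\frac{(1-\sigma)\,n\,\Var X_n}{(n-1)^2(n-\sigma)} .
\]
Thus $w_n$ converges to the series in the theorem. By~\eqref{eq:rec}, $V_n/n=\frac n{n-1}w_{n-1}+O(n^{\sigma-1})$ has the same limit.\qed

\section{Discussion and outlook}\label{sec:disc}

Theorem~\ref{thm:main} gives the optimal testing error for every position of the changepoint and every choice of parameters. For $m\ge2$ we characterize $I$ only as a limit. The proof of Proposition~\ref{prop:key} approximates it to any accuracy by expectations on the P\'olya point tree, but we do not know a closed form.

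Three further questions remain open. First, our test uses $\delta$ and $\delta'$, and it would be useful to find the optimal power when $\delta$ must be estimated, as in~\cite{BBCH}. Second, the localization bound of~\cite{DGX} should have a sharp constant when $\tau/n$ tends to a point of $(0,1)$. Third, one may ask for the analogue of Theorem~\ref{thm:main} for non-affine attachment rules. In the last two problems the posterior on orderings is no longer uniform, so property (P3) would need a replacement.

\end{document}
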